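\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\A}{\mathsf{A}}
\newcommand{\As}{\mathsf{A}^{*}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ub}{\bar u}
\newcommand{\vb}{\bar v}
\newcommand{\Qt}{\tilde Q}
\newcommand{\eop}{\hfill$\square$\medskip}
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}

\begin{center}
{\Large\bf A short proof of the involution property\\[1mm] for tridiagonal algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\centerline{\bf Abstract}\vspace{1mm}
Two operators subject to the tridiagonal ($q$-Dolan-Grady) relations generate an infinite family of commuting charges, as proposed by Baseilhac. An elementary and self-contained proof is given. The charges are defined by a unitarity condition on a $2\times2$ matrix, which can be solved for any pair of operators. The failure of this matrix to be an intertwiner obeys a linear recursion that degenerates at a single order, and the tridiagonal relations are exactly what is needed there. The involution property, the expansion of the $N$-site transfer matrix, the truncation of the hierarchy and the independence of the charges follow.

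\vspace{1mm}{\small PACS: 02.20.Uw; 02.30.Ik; 11.30.-j}

\section{Introduction}
A quantum Hamiltonian is called integrable when it belongs to a sufficiently large family of commuting operators. Such a family is often infinite, so it is useful to reduce its existence to finitely many identities. Dolan and Grady \cite{DG} did this for Hamiltonians $\kappa\A+\kappa^*\As$, by means of two quartic relations between $\A$ and $\As$. Baseilhac \cite{B} proposed that the same holds for the $q$-deformed relations which define Terwilliger's tridiagonal algebras \cite{Ter03}. He gave the first two charges, identified them in Sklyanin's transfer matrix for $N=1,2$ sites, and stated that for every $N$ the transfer matrix expands on $N$ charges, after which the hierarchy truncates.

The $N$-site expansion was obtained by Baseilhac and Koizumi \cite{BK}. The statement for an arbitrary pair $\A,\As$ took longer (see \cite{BB10}), and the proof known to us has three stages. Baseilhac and Shigechi \cite{BS} introduced a current algebra in which the involution property is part of the defining relations. Baseilhac and Belliard \cite{BB17} expressed its generators through $\A,\As$ and central elements. Terwilliger \cite{Ter21} then built a Poincar\'e-Birkhoff-Witt basis with the diamond lemma, and deduced that the current algebra is the tensor product of the tridiagonal algebra with a polynomial ring. The case of the $q$-Serre relations was treated through the embedding in a $q$-shuffle algebra \cite{Ter19}. The recent works \cite{BGL,Zhu,BG} build on these results.

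Here we give a direct proof, which uses only products of $2\times2$ matrices and relies on none of the results above. Several of its ingredients are known. The shape of the matrix $K$ and its dressing formulas go back to \cite{Skly,BK,BS}, and the use of linear intertwining relations to \cite{MN,DM}. Unitarity is a standard property of reflection matrices \cite{GZ}. In the current algebra it is a consequence of the reflection equation \cite{Skly,LBG}, and related quadratic identities enter the recursions of \cite{BB17,Ter19}. What we believe to be new is to take unitarity alone as the \emph{definition} of $K$, with no relation imposed on $\A,\As$, and to derive the intertwining relations from it (Lemma 2). This step replaces the structure theory of the current algebra.

In Section 2 we state the theorem, construct the charges and prove the intertwining relations. The involution property is derived in Section 3. Section 4 deals with the transfer matrix, truncation and independence. The cases $N=1,2$ are compared with \cite{B} in Section 5, and some comments are collected in Section 6.

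\section{Tridiagonal relations and unitarity}
All algebras are associative, unital and over $\mathbb C$. As in \cite{B}, $q\neq0$ is not a root of unity and $\rho$ is an arbitrary scalar. We fix $q^{1/4}$ and put
\[
p=q^{1/2},\qquad d=p-p^{-1},\qquad r=\frac{\rho}{(p+p^{-1})^2},\qquad s=(p+p^{-1})r,\qquad [X,Y]_q=pXY-p^{-1}YX .
\]
The tridiagonal algebra $\mathbb T$ has generators $\A,\As$ and relations
\begin{equation}\label{TD}
\begin{aligned}
\big[\A,\ \A^2\As+\As\A^2-(q+q^{-1})\A\As\A-\rho\As\big]&=0,\\
\big[\As,\ (\As)^2\A+\A(\As)^2-(q+q^{-1})\As\A\As-\rho\A\big]&=0.
\end{aligned}
\end{equation}
For scalars $\kappa,\kappa^*$, the two charges written down in \cite{B} are
\begin{equation}\label{I13}
\I_1=\kappa\A+\kappa^*\As,\qquad
\I_3=\kappa\big([[\A,\As]_q,\A]_q+\rho\As\big)+\kappa^*\big([[\As,\A]_q,\As]_q+\rho\A\big).
\end{equation}

\begin{claim}{Theorem}
There are noncommutative polynomials $W_n,W_n^*$ in $\A,\As$, depending only on $p$ and $\rho$, such that the sequence
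\begin{equation}\label{In}
\I_{2n-1}=(p+p^{-1})^{n-1}\big(\kappa W_n+\kappa^*W_n^*\big),\qquad n\geq1,
\end{equation}
begins with \eqref{I13} and has the following properties.
\begin{enumerate}
\item[\rm(i)] Two elements $\A,\As$ of any algebra satisfy \eqref{TD} if and only if $[\I_{2n-1},\I_{2m-1}]=0$ for all $n,m,\kappa,\kappa^*$.
\item[\rm(ii)] For every $N$, the $N$-site pair of Section 4 satisfies \eqref{TD}. Its transfer matrix is a linear combination of the first $N$ charges, with coefficients that are Laurent polynomials in the spectral parameter. Each higher charge is a linear combination of the first $N$.
\item[\rm(iii)] If $(\kappa,\kappa^*)\neq(0,0)$, the charges are algebraically independent in $\mathbb T$. For $\rho\neq0$, the first $N$ of them remain so in the $N$-site algebra.
\end{enumerate}
\end{claim}

Let $u$ be an indeterminate, and set
\[
\ub=r/u,\qquad U=pu^2+p^{-1}\ub^2,\qquad \bar U=p\ub^2+p^{-1}u^2 .
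\]
We always expand in $u^{-1}$, so that
\begin{equation}\label{lead}
U^{-n}=p^{-n}u^{-2n}\big(1+O(u^{-4})\big),\qquad \bar U^{-n}=p^{n}u^{-2n}\big(1+O(u^{-4})\big).
\end{equation}
To four Laurent series $W,W^*,G,G^*$ in $U^{-1}$, with coefficients in an algebra $\mathcal A$, we attach the matrix
\begin{equation}\label{K}
K(u)=\begin{pmatrix}a&G\\ G^*&a^*\end{pmatrix},\qquad a=puW-p^{-1}\ub W^*,\qquad a^*=puW^*-p^{-1}\ub W .
\end{equation}
A bar on an expression means that $u$ and $\ub$ are exchanged, and $U$ is replaced by $\bar U$, \emph{before} expanding. The starred version of a formula is obtained by exchanging starred and unstarred letters. On $K$ this is conjugation by the Pauli matrix $\sigma_1$. We shall often meet the combination
\begin{equation}\label{V}
V=ua-\ub a^*=UW-sW^* .
\end{equation}

\begin{claim}{Lemma 1}
For any $\A,\As\in\mathcal A$ there is exactly one matrix $K=K[\A,\As]$ of the form \eqref{K} with
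\[
W=\sum_{n\geq1}W_nU^{-n},\qquad W_1=\A,\qquad G=d^{-1}+\sum_{n\geq1}G_nU^{-n},
\]
and likewise for the starred series, which satisfies the unitarity condition
\begin{equation}\label{unit}
\bar KK=d^{-2}.
\end{equation}
Its coefficients are universal polynomials in $\A,\As$ and $r$, and $K[\As,\A]=\sigma_1K[\A,\As]\sigma_1$.
\end{claim}

\noindent\emph{Proof.} Condition \eqref{unit} consists of the equations
\[
\bar G^*a+\bar a^*G^*=0,\qquad \bar aa+\bar GG^*=d^{-2}
\]
and their starred versions. The first is odd in $u$, and holds at order $u^{-1}$. The second is even, and holds at order $u^0$. By \eqref{lead}, their coefficients of $u^{1-2n}$ and $u^{-2n}$ read
\[
(p^{n-1}-p^{1-n})W_n=\cdots,\qquad p^nG_n+p^{-n}G_n^*=\cdots .
\]
The first right-hand side is a polynomial in coefficients of index less than $n$. The second involves these and $W_n,W_n^*$. The first equation and its starred version thus determine $W_n,W_n^*$ for $n\geq2$. The second and its starred version determine $G_n,G_n^*$ for $n\geq1$, since their determinant is $p^{2n}-p^{-2n}\neq0$. Every equation has been used exactly once, which gives existence and uniqueness. The symmetry follows from uniqueness.\eop

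This defines the charges \eqref{In}. The first two steps of the recursion are $pG_1+p^{-1}G_1^*=d\,\As\A$ and $W_2=[G_1^*,\A]_q+s\As$, whence
\[
(p+p^{-1})G_1^*=[\A,\As]_q,\qquad (p+p^{-1})W_2=[[\A,\As]_q,\A]_q+\rho\As .
\]
So we recover \eqref{I13}. Expanding the $q$-commutators, we also see that the relations \eqref{TD} are precisely
\begin{equation}\label{TD2}
[W_2,\A]=0,\qquad [W_2^*,\As]=0 .
\end{equation}
This proves the ``if'' part of (i). The converse rests on the next lemma, in which
\begin{equation}\label{bA}
\bA(u)=\begin{pmatrix}p\A&u\\ \ub&p^{-1}\A\end{pmatrix},\qquad
\bA^*(u)=\begin{pmatrix}p^{-1}\As&\ub\\ u&p\As\end{pmatrix}.
\end{equation}

\begin{claim}{Lemma 2}
If $\A,\As$ satisfy \eqref{TD}, then $K\bA=\bar\bA K$ and $K\bA^*=\bar\bA^*K$.
\end{claim}

\noindent\emph{Proof.} By the symmetry in Lemma 1, it suffices to show that $E=K\bA-\bar\bA K$ vanishes. Multiplying out,
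\[
E=\begin{pmatrix}p^2uX-\ub Y&Z\\ \tilde Z&uY-p^{-2}\ub X\end{pmatrix},
\]
where
\begin{equation}\label{XYZ}
X=[W,\A],\qquad Y=[W^*,\A]+G^*-G,\qquad Z=V-[\A,G]_q,\qquad \tilde Z=[G^*,\A]_q-V .
\end{equation}
These are power series in $U^{-1}$ without constant term. We write $X_n,Y_n,Z_n,\tilde Z_n$ for their coefficients. The same multiplication with $u,\ub$ exchanged gives $\bar E=\bar K\bar\bA-\bA\bar K$. Hence, by unitarity,
\[
\bar KE+\bar EK=[\bar KK,\bA]=0 .
\]
Both $K$ and $\bar K$ equal $d^{-1}\sigma_1+O(u^{-1})$. Therefore
\begin{equation}\label{step}
E,\ \bar E=O(u^{-m})\qquad\Longrightarrow\qquad E+\sigma_1\bar E\sigma_1=O(u^{-m-1}).
\end{equation}

Let $n\geq1$, and suppose that all coefficients of index less than $n$ in \eqref{XYZ} vanish. Then \eqref{step} applies with $m=2n-1$, and by \eqref{lead} its diagonal entries give
\begin{equation}\label{res}
(p^{2-n}-p^{n-2})X_n=0,\qquad (p^{-n}-p^{n})Y_n=0 .
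\end{equation}
So $Y_n=0$, and $X_n=0$ if $n\neq2$. For $n=2$ we have $X_2=[W_2,\A]$, which vanishes by \eqref{TD2}. Now \eqref{step} applies with $m=2n$, and its off-diagonal entries give
\[
p^{-n}Z_n+p^n\tilde Z_n=0,\qquad p^{-n}\tilde Z_n+p^nZ_n=0 .
\]
Thus $Z_n=\tilde Z_n=0$, and the induction is complete.\eop

\section{Dressing and involution}
By Lemma 2, $K$ intertwines every polynomial in $\bA,\bA^*$. We shall apply this to the polynomials $W_n,W_n^*$ themselves. They can be evaluated by Sklyanin's dressing procedure \cite{Skly}, which we carry out for arbitrary spin because Section 4 needs it too.

Let $\mathcal U_w$ be the quotient of $U_{q^{1/2}}(sl_2)$ in which the Casimir element equals $w\in\mathbb C$. It is generated by $S_\pm$ and $k^{\pm1}=q^{\pm s_3/2}$, with
\begin{equation}\label{Uw}
kS_\pm=p^{\pm1}S_\pm k,\qquad d^2S_\mp S_\pm=w-p^{\pm1}k^2-p^{\mp1}k^{-2}.
\end{equation}
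The spin-$j$ representation has $w=q^{j+1/2}+q^{-j-1/2}$. We extend the star by the automorphism $S_+\leftrightarrow S_-$, $k\leftrightarrow k^{-1}$. Let $v,\vb$ be central elements with $v\vb=r$, fixed by the star, and put
\[
Q_\pm=p^{1/2}v\,S_\pm k^{\pm1},\qquad \Qt_\pm=p^{-1/2}\vb\,S_\pm k^{\mp1}.
\]
In $\mathcal U_w\otimes\mathcal A$, where we omit tensor signs, define the dressed pair
\begin{equation}\label{Ahat}
\hat\A=Q_++\Qt_-+k^2\A,\qquad \hat\A^*=Q_-+\Qt_++k^{-2}\As .
\end{equation}
The dressed matrix $\hat K$ is the matrix \eqref{K} attached to the series
\begin{equation}\label{hat}
\begin{aligned}
\hat W&=k^2V-(v^2+\vb^2)W+rwW^*+d\,\big(Q_+G+\Qt_-G^*\big),\\
\hat G&=(U-v^2k^2-\vb^2k^{-2})\,G+rd^2S_-^2G^*+dS_-\big(p^{-1/2}vkV+p^{1/2}\vb k^{-1}V^*\big)
\end{aligned}
\end{equation}
and their starred versions.

\begin{claim}{Lemma 3}
For any $\A,\As$, the dressing of $K[\A,\As]$ is $\hat K=\phi(U)\,K[\hat\A,\hat\A^*]$. Here $\phi(U)=U\big(1+\sum_{n\geq1}\phi_nU^{-n}\big)$, and the $\phi_n$ are symmetric polynomials in $v,\vb$ with complex coefficients.
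\end{claim}

\noindent\emph{Proof.} For $xy=r^2$, consider the Lax operator
\[
L(x,y)=\begin{pmatrix}p^{1/2}xk-p^{-1/2}yk^{-1}&rdS_-\\ rdS_+&p^{1/2}xk^{-1}-p^{-1/2}yk\end{pmatrix}.
\]
By \eqref{Uw} it satisfies $L(y,x)L(x,y)=r^2w-x^2-y^2$. We claim that
\begin{equation}\label{LKL}
L(uv,\ub\vb)\,K\,L(u\vb,\ub v)=r\hat K .
\end{equation}
Indeed, the entries $(1,1)$ and $(1,2)$ of the left-hand side are $r$ times
\begin{align*}
&(pu^2k^2+p^{-1}\ub^2k^{-2}-v^2-\vb^2)\,a+r(w-pk^2-p^{-1}k^{-2})\,a^*\\
&\hspace{3cm}+d\,(puQ_+-p^{-1}\ub\Qt_+)\,G+d\,(pu\Qt_--p^{-1}\ub Q_-)\,G^*
\end{align*}
and
\begin{align*}
&dS_-(p^{-1/2}uvk-p^{1/2}\ub\vb k^{-1})\,a+dS_-(p^{1/2}u\vb k^{-1}-p^{-1/2}\ub vk)\,a^*\\
&\hspace{3cm}+(U-v^2k^2-\vb^2k^{-2})\,G+rd^2S_-^2G^* .
\end{align*}
By \eqref{V} these are $pu\hat W-p^{-1}\ub\hat W^*$ and $\hat G$. The other two entries are their starred versions. The same computation proves the barred form of \eqref{LKL}. Multiplying the two identities and cancelling $r^2$, we obtain
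\begin{equation}\label{Phi}
\bar{\hat K}\hat K=d^{-2}\Phi,\qquad \Phi=u^4+\ub^4+v^4+\vb^4-w(u^2+\ub^2)(v^2+\vb^2)+r^2w^2 .
\end{equation}
This holds for $r=0$ as well: one may compute with free $\A,\As$, independent indeterminates $v,\vb$ and $r=v\vb$, and specialize afterwards.

Now solve $\phi(\bar U)\phi(U)=\Phi$. At order $u^{4-2n}$ the unknown $\phi_n$ occurs with the factor $p^n+p^{-n}\neq0$. So there is a unique solution, and it is polynomial and symmetric in $v,\vb$ because $\Phi$ is. By \eqref{hat}, $\hat W=\hat\A+O(U^{-1})$ and $\hat G=d^{-1}U+O(1)$. Hence $\hat K/\phi(U)$ satisfies the conditions of Lemma 1 for the pair $\hat\A,\hat\A^*$.\eop

\noindent\emph{Proof of} (i). Assume \eqref{TD}. Let $v$ be a second indeterminate and $\vb=r/v$. We write $K(v),W(v),\dots$ for the series with $u$ replaced by $v$; a series without argument is taken at $u$. We work over $\mathcal A((v^{-1}))((u^{-1}))$, where nonzero Laurent polynomials in $u,v$ with complex coefficients are invertible.

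Take the spin-$\frac12$ representation $S_\pm=\sigma_\pm$, $k=\mathrm{diag}(p^{1/2},p^{-1/2})$, $w=p^2+p^{-2}$. Then $Q_\pm=v\sigma_\pm$ and $\Qt_\pm=\vb\sigma_\pm$, so the dressed pair \eqref{Ahat} is exactly $\bA(v),\bA^*(v)$. By Lemma 3, the coefficients of $\hat W,\hat W^*$ are polynomials in this pair, with scalar coefficients symmetric in $v,\vb$. Lemma 2 therefore gives
\begin{equation}\label{inter}
K(v)\,\hat W=\hat W|_{v\leftrightarrow\vb}\;K(v),\qquad K(v)\,\hat W^*=\hat W^*|_{v\leftrightarrow\vb}\;K(v).
\end{equation}
From \eqref{hat}, omitting an entry which is not needed,
\begin{align*}
\hat W&=\begin{pmatrix}\alpha&dvG\\ d\vb G^*&\cdot\end{pmatrix},&\alpha&=(pU-v^2-\vb^2)W+r(p^{-2}-1)W^*,\\
\hat W^*&=\begin{pmatrix}\beta&d\vb G\\ dvG^*&\cdot\end{pmatrix},&\beta&=(p^{-1}U-v^2-\vb^2)W^*+r(p^{2}-1)W .
\end{align*}
With $\Gamma=G(u)G^*(v)-G(v)G^*(u)$, the $(1,1)$ entries of \eqref{inter} read
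\begin{equation}\label{11}
[a(v),\alpha]=d\vb\,\Gamma,\qquad [a(v),\beta]=dv\,\Gamma .
\end{equation}
Thus $a(v)=pvW(v)-p^{-1}\vb W^*(v)$ commutes with
\[
v\alpha-\vb\beta=(U-p^{-1}v^2-p\vb^2)\big(pvW(u)-p^{-1}\vb W^*(u)\big).
\]
In other words, the binary quadratic form
\[
C(\kappa,\kappa^*)=\big[\kappa W(v)+\kappa^*W^*(v),\ \kappa W(u)+\kappa^*W^*(u)\big]
\]
vanishes at $(pv,-p^{-1}\vb)$. Exchanging the roles of $\A$ and $\As$, it vanishes at $(-p^{-1}\vb,pv)$. Its three coefficients are power series in $u^{-1},v^{-1}$ which change sign under $u\leftrightarrow v$, so it also vanishes at $(pu,-p^{-1}\ub)$. For $r\neq0$ no two of these three points are proportional, and hence $C=0$.

For $r=0$, the first two points show that the coefficients of $\kappa^2$ and $(\kappa^*)^2$ vanish. The second equation in \eqref{11} becomes $p(u^2-v^2)[W(v),W^*(u)]=d\,\Gamma$. Since $\Gamma$ is antisymmetric in $u,v$, the commutator is symmetric. This says that the coefficient of $\kappa\kappa^*$ vanishes, so again $C=0$.

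The products $U^{-n}(pv^2+p^{-1}\vb^2)^{-m}$ have distinct leading monomials. Expanding $C=0$ on them gives $[\I_{2m-1},\I_{2n-1}]=0$ for all $m,n$.\eop

\section{Generating function}
Choose scalars $w_j,v_j,\vb_j$ with $v_j\vb_j=r$, for $j=1,\dots,N$. The $N$-site algebra is $\mathcal U_{w_N}\otimes\cdots\otimes\mathcal U_{w_1}$, and the $N$-site pair $\A^{(N)},\A^{*(N)}$ is obtained by applying \eqref{Ahat} $N$ times to the pair $0,0$. We denote its charges by $\I^{(N)}_{2n-1}$. Let $K^{(N)}$ be the result of applying \eqref{hat} $N$ times to $K[0,0]=d^{-1}\sigma_1$, and let $W^{(N)},G^{(N)},\dots$ be its four series. The transfer matrix is
\begin{equation}\label{t}
t^{(N)}(u)=\mathrm{tr}\big(K_+K^{(N)}\big),\qquad K_+=\mathrm{diag}\big(pu\kappa+p^{-1}\ub\kappa^*,\ pu\kappa^*+p^{-1}\ub\kappa\big).
\end{equation}
By \eqref{LKL}, these are the objects of \cite{B}, except that we allow different parameters at different sites.\footnote{In the notation of \cite{B}, $r=1/c_0$. Replace our $u$ by $r^{1/2}u$ and our $S_\pm$ by $r^{\pm1/2}S_\pm$, and take $v_j=r^{1/2}q^{-1/4}v$, where $v$ is the evaluation parameter used there. Then \eqref{Ahat} is the coproduct of \cite{B} in the evaluation representation. With $D=\mathrm{diag}(r^{1/4},r^{-1/4})$, the matrix $DK^{(N)}D^{-1}$ is $r^{N-1/2}$ times the dressed matrix of \cite{B}, and \eqref{t} is $r^N$ times its transfer matrix.}

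\medskip\noindent\emph{Proof of} (ii). We first show that dressing preserves \eqref{TD}. From \eqref{Uw},
\[
k^2Q_+=p^2Q_+k^2,\qquad k^2\Qt_-=p^{-2}\Qt_-k^2,\qquad d\,[Q_+,\Qt_-]=(sk^2-rw)k^2 .
\]
With \eqref{Ahat}, \eqref{hat} and the notation \eqref{XYZ}, this gives
\[
[\hat W,\hat\A]=\Big((Uk^2-v^2-\vb^2)X+(rw-sk^2)Y+dp\,Q_+Z+dp^{-1}\Qt_-\tilde Z\Big)k^2 .
\]
If $\A,\As$ satisfy \eqref{TD}, the right-hand side vanishes by the proof of Lemma 2. Dividing by $\phi(U)$ and taking the coefficient of $U^{-2}$, we get the first relation \eqref{TD2} for the dressed pair. The second is its starred version. By induction the $N$-site pair satisfies \eqref{TD}, and so does the pair obtained from arbitrary scalars $\epsilon_+,\epsilon_-$ in place of $0,0$.

Next, \eqref{K} and \eqref{t} give
\[
t^{(N)}(u)=(qu^2-q^{-1}\ub^2)\,J(U),\qquad J=\kappa W^{(N)}+\kappa^*W^{*(N)} .
\]
Let $\sum_{m\geq0}\gamma_mU^{N-m}$, with $\gamma_0=1$, be the product of the $N$ series $\phi$ belonging to the sites. Dressing commutes with multiplication by scalar series in $U^{-1}$, so Lemma 3 yields
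\[
J(U)=\Big(\sum_{m\geq0}\gamma_mU^{N-m}\Big)\sum_{n\geq1}(p+p^{-1})^{1-n}\,\I^{(N)}_{2n-1}\,U^{-n}.
\]
On the other hand, \eqref{hat} shows that $J$ is a polynomial in $U$. The nonnegative powers of $U$ give the expansion
\begin{equation}\label{expand}
t^{(N)}(u)=(qu^2-q^{-1}\ub^2)\sum_{n=1}^N(p+p^{-1})^{1-n}\Big(\sum_{m=0}^{N-n}\gamma_mU^{N-n-m}\Big)\I^{(N)}_{2n-1},
\end{equation}
and the negative powers give
\begin{equation}\label{trunc}
\sum_{n=1}^{l}\gamma_{l-n}\,(p+p^{-1})^{1-n}\,\I^{(N)}_{2n-1}=0\qquad\mbox{for all}\quad l>N .
\end{equation}
Since $\gamma_0=1$, these relations express every higher charge through the first $N$.\eop

\noindent\emph{Proof of} (iii). Suppose that $(\kappa v_j,\kappa^*\vb_j)\neq(0,0)$ for all $j$. This is automatic for $r\neq0$, and can be arranged for $r=0$. The $N$ coefficients of $J$ span the same space as the first $N$ charges, so we show that they are algebraically independent. As $N$ is arbitrary, independence in $\mathbb T$ then follows from (ii).

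Grade the $N$-site algebra by $\mathbb Z^N$, giving $S_\pm$ degree $\pm1$ at its own site. Order the degrees lexicographically, starting from site $N$. By \eqref{hat} and induction, the highest component of $G^{(N-1)}$ is $d^{-1}\prod_{j<N}(U-\xi_j)$, where $\xi_j=v_j^2k_j^2+\vb_j^2k_j^{-2}$. Hence the highest component of $J$ has degree $(1,0,\dots,0)$ and equals
\[
T\otimes\prod_{j<N}(U-\xi_j),\qquad T=S_+\big(\kappa p^{1/2}v_Nk+\kappa^*p^{-1/2}\vb_Nk^{-1}\big).
\]
The monomials $S_+^ik^l$ ($i\geq0$, $l\in\mathbb Z$) are linearly independent in $\mathcal U_w$. Indeed, they are so in the representation on $\mathbb C[z^{\pm1}]$ given by
\[
S_+z^n=z^{n+1},\qquad kz^n=p^nz^n,\qquad d^2S_-z^{n+1}=(w-p^{2n+1}-p^{-2n-1})z^n .
\]
So no power of $T$ vanishes, and the $\xi_j$ with $j<N$ are algebraically independent, as are their elementary symmetric functions $e_1,\dots,e_{N-1}$. Let $F\neq0$ be a polynomial in $N$ variables, of degree $m$ and with top homogeneous part $F_m$. Evaluated on the coefficients of $J$, its component of degree $(m,0,\dots,0)$ is $T^m\otimes F_m(1,-e_1,e_2,\dots)$, which is not zero.\eop

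\section{Examples}
Take the same parameters $w,v,\vb$ at every site, and put $\omega=-w(v^2+\vb^2)$. The coefficient of $u^2$ in \eqref{Phi} gives $\gamma_1=N\omega/(p+p^{-1})$. The two cases computed in \cite{B} come out as follows.\vspace{1mm}

$\bullet$ {\bf One site}: Formula \eqref{expand} reads $t^{(1)}(u)=(qu^2-q^{-1}\ub^2)\,\I_1^{(1)}$. For $l=2$, relation \eqref{trunc} says that the one-site pair satisfies
\[
\A^2\As+\As\A^2-(q+q^{-1})\A\As\A=\rho\As+\omega\A
\]
and its starred version. These are Zhedanov's Askey-Wilson relations \cite{Zhed}.\vspace{1mm}

$\bullet$ {\bf Two sites}: Here
\[
t^{(2)}(u)=(qu^2-q^{-1}\ub^2)\left(\Big(U+\frac{2\omega}{p+p^{-1}}\Big)\I_1^{(2)}+\frac{\I_3^{(2)}}{p+p^{-1}}\right).
\]
For $l=3$, relation \eqref{trunc} gives $W_3+\gamma_1W_2+\gamma_2W_1=0$ and its starred version. These are the fifth-order relations anticipated in \cite{B}.

\section{Concluding remarks}
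In the proof of the involution property the tridiagonal relations enter only once, at the value $n=2$ where the first factor in \eqref{res} vanishes. This explains why two quartic relations suffice for the whole hierarchy. Neither the Yang-Baxter equation nor the commutativity of Sklyanin's transfer matrices was assumed, and the latter now follows for \eqref{t} from (i) and \eqref{expand}.

The reflection equation \cite{Cher,Skly} is also a consequence. The argument leading to \eqref{inter} applies to all four dressed series, so that $K(v)$ intertwines $\hat K$ and $\hat K|_{v\leftrightarrow\vb}$. For $r=1$ the spin-$\frac12$ Lax operator is the six-vertex $R$-matrix, and by \eqref{LKL} this is the reflection equation for $K[\A,\As]$.

Finally, our subject has been the construction of the hierarchy. The spectral problem and the applications to particular models, which are also discussed in \cite{B}, have not been revisited.

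\end{document}
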